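# Extensive Chaos in Strongly Coupled Quadratic Maps with Convection and Diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a ring of $N$ quadratic maps with diffusive and nonlinear convective coupling supports extensive chaos. It has an ergodic invariant measure whose entropy, number of positive Lyapunov exponents, and Kaplan–Yorke dimension are all at least a fixed multiple of $N$. For almost every chaotic value of the map parameter, this holds at every diffusion strength $0.22\le\epsilon\le0.74$ and every convection strength allowed by the maximum principle. For a residual set of parameters in the closure of the chaotic values, it holds for all $0<\epsilon<1$. The proof places localized defects in a weak periodic wave. Some defects carry arbitrary binary data and others keep the phase of the wave from drifting. No simulations are used.

## I. Introduction

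The number of chaotic degrees of freedom of a large driven system is expected to be proportional to its size [1,2]. This property, called extensive chaos, has been measured in many models. It has been proved in few, because transport must be shown to leave a positive amount of unpredictability per unit length and time.

Raj and Paul [3] recently studied a ring of quadratic maps coupled by diffusion and nonlinear convection. Their simulations show chaos over almost all of the numerically stable couplings. At diffusion strength $\epsilon=0.7$ they find a Kaplan–Yorke dimension that is linear in $N$.

The rigorous results known to us do not reach this regime. The theory of Bunimovich and Sinai and its extensions concern weakly coupled expanding maps [4,5]. Topological results are available for expanding and piecewise expanding local maps [6,7], and for networks in which one expanded input dominates each site [8]. The lattice of Ref. [3] has a critical point at every site, and for $\epsilon\ge1/2$ the symbol of its diffusion operator has a zero.

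The closest ideas come from partial differential equations. Mielke and Zelik [9] built space-time chaos from a grid of soliton pairs held in place by a forcing. Turaev and Zelik [10] removed the forcing, for an open set of Ginzburg–Landau equations, by using symbol choices to arrest the drift of the pairs. We borrow both the use of pairs and the use of symbols as controls. Their solitons have exponential tails on a stable background. Our background has a continuous spectrum that passes through neutral stability, and our defects have algebraic tails.

In §II we specify the lattice and the facts that we need about the isolated map. The results are stated in §III A. We reduce the dynamics to one nonlinear step in §III B, construct a defect in §III C, and derive the interactions of defects in §III D. The neutral mode is controlled in §III E and the entropy is estimated in §III F. Section IV discusses what remains open.

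## II. Approach

### A. The Coupled Lattice

The model of Ref. [3] is

$$
u_x^{(n+1)}=f_x+\frac{\epsilon}{2}(f_{x+1}-2f_x+f_{x-1})-\frac{\alpha}{2}f_x(f_{x+1}-f_{x-1}),\tag{1}
$$

where $x\in\mathbb Z/N\mathbb Z$, $f_x=f(u_x^{(n)})$, and $f(u)=r(\tfrac14-u^2)$ with $0<r<2\sqrt2$. We consider

$$
0<\epsilon<1,\qquad |\alpha|\le 4\epsilon/r,\tag{2}
$$

where the maximum principle guarantees numerical stability [3]. At a uniform state $u$, the linearized coupling has the Fourier symbol

$$
\Lambda(q,u)=1-\epsilon+\epsilon\cos q-i\alpha u\sin q .
$$

We call the lattice *extensively chaotic* if there is a $c>0$ such that, for every sufficiently large $N$, Eq. (1) has a compactly supported ergodic probability measure with

- Kolmogorov–Sinai entropy at least $cN$,
- at least $cN$ positive Lyapunov exponents, and
- Kaplan–Yorke dimension $D_\lambda\ge cN$.

The entropy is the substantial requirement, since a uniform unstable fixed point can satisfy the other two.

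### B. The Isolated Map

We call $r$ *chaotic* if $f$ has an absolutely continuous invariant probability measure. Our hypothesis concerns the critical orbit $c_j=f^j(0)$, $j\ge1$.

**(H)** The time average $\langle\cdot\rangle$ along the critical orbit exists for every continuous function and for $\ln|f'|$, and $\lambda_0=\langle\ln|f'|\rangle>0$.

We use the following published results.

1. The chaotic parameters have positive Lebesgue measure in every renormalization window [11].
2. For almost every chaotic $r$, (H) holds and $\lambda_0$ is the exponent of the absolutely continuous measure [12]. This exponent equals the entropy of that measure [13]. Hence $\lambda_0\le\ln2$, and $\lambda_0\le(\ln 2)/n_0$ in a window of period $n_0$.
3. Parameters with an attracting cycle are dense [14].
4. If $|(f^n)'(c_1)|$ grows exponentially, the intervals of monotonicity of $f^n$ are exponentially short. Moreover, $|(f^n)'(y)|$ has a positive lower bound, independent of $n$, over all $y$ with $f^n(y)=0$ [15].

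## III. Results

### A. Extensive Chaos

**Theorem.** *Assume (H), Eq. (2), and*

$$
(1-\epsilon)\min(3\epsilon,2)>1-e^{-\lambda_0}.\tag{3}
$$

*Then the lattice is extensively chaotic, with uniform constants, throughout a neighborhood of $(r,\epsilon,\alpha)$.*

**Corollary.** *The lattice is extensively chaotic for all $|\alpha|\le4\epsilon/r$ in each of the following cases.*

*(a) $r$ belongs to a full-measure subset of the chaotic parameters, and $0.22\le\epsilon\le0.74$.*

*(b) $r$ belongs to a residual subset of the closure $\mathcal C$ of the chaotic parameters, and $0<\epsilon<1$.*

*(c) $r$ belongs to a certain open subinterval of $(2.798,2.8)$, and $0.22\le\epsilon\le0.74$.*

Reference [3] uses $r=2.8$ and reports $\lambda_0=0.6034$. If (H) holds there with this exponent, Eq. (3) covers $0.19\le\epsilon\le0.77$. This includes the whole segment $\epsilon=0.7$, $0\le\alpha\le1$ on which extensivity was measured.

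*Proof of the Corollary.* For $0.22\le\epsilon\le0.74$ the left side of Eq. (3) exceeds $1/2$. Fact 2 gives (a).

For (b), let $O_n$ be the interior of the set of $r$ for which the conclusion holds whenever $1/n\le\epsilon\le1-1/n$. By the Theorem and compactness of this set of couplings, $O_n$ contains every $r$ satisfying (H) with small enough $\lambda_0$.

Given a chaotic $r_0$, choose a parameter with an attracting cycle just below it. Its period-doubling cascade ends before $r_0$, and windows of arbitrarily large period shrink to the end of the cascade. By Facts 1 and 2 these windows contain chaotic points of $O_n$. Thus $O_n\cap\mathcal C$ is open and dense in $\mathcal C$, and intersecting over $n$ gives (b).

For (c), let $u_+\approx0.352$ be the positive fixed point. Direct iteration gives $f^6(0)\approx-0.397$ at $r=2.798$ and $f^6(0)\approx-0.297$ at $r=2.8$. At some intermediate $r$ we have $f^6(0)=-u_+$, so $f^7(0)=u_+$. There (H) holds with $\lambda_0=\ln(\sqrt{1+r^2}-1)<\ln2$. The Theorem and compactness give (c). ∎

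The rest of §III proves the Theorem. Unmarked norms are supremum norms or the associated operator norms. Functions on the ring are regarded as periodic functions on $\mathbb Z$.

### B. Reduction to a Single Nonlinear Step

We first find long periodic orbits of $f$ that pass exponentially close to the critical point once per period. The first part of the argument is the binding estimate of Benedicks and Carleson [16].

**Lemma 1.** *There are periodic orbits $\bar u_0,\dots,\bar u_p=\bar u_0$, with $p\to\infty$, that stay within $o(1)$ of the critical orbit for $p-o(p)$ steps and satisfy, uniformly in $j$,*

$$
\ln|(f^j)'(\bar u_0)|=\lambda_0(j-p/2)+o(p),\qquad 1\le j\le p .\tag{4}
$$

*In particular, $|\bar u_0|=e^{-\lambda_0p/2+o(p)}$, while $|\bar u_j|=e^{o(p)}$ for $0<j<p$.*

*Proof.* Fix a small $\delta>0$ and let $t$ be large. Put $U=[\rho,2\rho]$ with $\rho=e^{-(\lambda_0/2+\delta)t}$. Hypothesis (H) gives $|c_j|\ge e^{-o(t)}$ for $1\le j\le t$.

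For $u\in U$ the difference $\Delta_j=f^j(u)-c_j$ obeys $\Delta_{j+1}=f'(c_j)\Delta_j(1+\Delta_j/2c_j)$. By induction, for $j\le t$,

$$
\Delta_j=-ru^2(f^{j-1})'(c_1)(1+o(1)),\qquad |\Delta_j|\le e^{-\delta t}.
$$

The derivatives along the orbits of $f(u)$ and $c_1$ therefore agree up to a factor $1+o(1)$, and $f^t(U)$ has length at least $e^{-3\delta t}$.

By Fact 4, $f^t(U)$ contains a point $y$ with $f^l(y)=0$, $l\le C\delta t$, and $|(f^l)'(y)|\ge c$. Since $|(f^l)''|\le C^l$, we have $|(f^l)'|\ge c/2$ on a subinterval of $f^t(U)$ with endpoint $y$ and length $e^{-C'\delta t}$. Its image has endpoint $0$ and length greater than $2\rho$, so it covers $U$ or $-U$.

Since $f$ is even, we obtain a point of period $p=t+l$ in $U\cup(-U)$ whose orbit passes through that subinterval. During the last $l$ steps, every partial product of $|f'|\le4$ lies between $4^{-l}c/2$ and $4^l$. Letting $\delta\to0$ slowly proves the lemma. ∎

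Next put $s=1-\cos q$. For $|u|\le r/4$, Eq. (2) gives

$$
|\Lambda|^2=(1-\epsilon s)^2+\alpha^2u^2s(2-s)\le1-2\epsilon(1-\epsilon)s .
$$

For $s<\min(3/2,1/\epsilon)$, the function $|\Lambda|^2$ is positive and has a negative $s$-derivative. By Eq. (3), there is a wavenumber $K_1<2\pi/3$ in this range such that $e^{\lambda_0/2}|\Lambda|\le1-c$ for $K_1\le|q|\le\pi$. It follows that

$$
\sigma(q)=\tfrac12\lambda_0+\langle\ln|\Lambda(q,\cdot)|\rangle
$$

has exactly one zero $K$ in $(0,K_1)$, and that $\sigma'(K)<0$.

Let $\vartheta=|(f^p)'(\bar u_0)|^{1/p}$, which tends to $e^{\lambda_0/2}$. During period $n$, write

$$
u^{(np+j)}=\bar u_j-2\bar u_0(f^j)'(\bar u_0)\,\vartheta^{-j}V_j,\qquad 0\le j<p,
$$

and set $V_0=v_n$, $V_p=v_{n+1}$. Since $f(u+e)=f(u)+f'(u)(e+e^2/2u)$, Eq. (1) becomes

$$
V_j=\pm\vartheta\,\Lambda(\cdot,\bar u_j)\,(V_{j-1}-\delta_{j1}V_0^2)+E_j(V_{j-1}).
$$

A minus sign can occur only at $j=p$. By Eq. (4), the $E_j$ are nearest-neighbor polynomials of degree at most four with coefficients $O(e^{-\lambda_0p/3})$.

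Let $U_{jl}$ be the linear propagator from step $l$ to step $j$, and let $M=U_{p0}$. Lemma 1 and (H) give

$$
\ln|U_{jl}(q)|=(j-l)\sigma(q)+o(p),\qquad |q|\le K_1 .\tag{5}
$$

On this interval $p^{-1}\ln|M|\to\sigma$ with all derivatives, and the derivatives of $p^{-1}\ln M$ are bounded. Outside it every factor contracts, so $M$ and its derivatives are exponentially small.

Choose a smooth even cutoff $\Theta$, equal to $0$ for $|q|\le K$ and to $1$ for $|q|\ge K+1/p$. The $\ell^\infty$ operator norm of a multiplier is at most a constant times the $C^1$ norm of its symbol. Hence $\Theta U_{jl}$ for $j\ge l$, and $(1-\Theta)U_{jl}$ for $j\le l$, have norm $e^{o(p)}$.

For $v_n,v_{n+1}$ in a fixed ball, the contraction principle now solves

$$
V_j=\Theta\Big[U_{j0}(v_n-v_n^2)+\sum_{l\le j}U_{jl}E_l\Big]+(1-\Theta)\Big[U_{jp}v_{n+1}-\sum_{l>j}U_{jl}E_l\Big]
$$

with $\|V_j\|\le e^{o(p)}$. The quantities $\mathcal E^+=\sum_l\Theta U_{pl}E_l$ and $\mathcal E^-=\sum_l(1-\Theta)U_{0l}E_l$ are exponentially small in $C^1$ as functions of $(v_n,v_{n+1})$. If

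$$
v_{n+1}-\mathcal E^+=M(v_n-v_n^2+\mathcal E^-),
$$

then the two brackets agree on the support of $1-\Theta$, and $V_j$ is a true orbit.

Replacing $v_{n+1}-\mathcal E^+$ by $v_{n+1}$ is an invertible near-identity change of bounded sequences. It therefore suffices to solve

$$
v_{n+1}=M(v_n-S_n),\qquad S_n=v_n^2+\mathcal E_n(v),\qquad n\ge0 .\tag{6}
$$

Here $\|\mathcal E\|=O(e^{-cp})$. The Lipschitz constant of $\mathcal E$ is also $O(e^{-cp})$ in every norm $\sup_n e^{-\tau n}\|v_n\|$ with $0\le\tau\le1$. Equation (6) is a lattice analogue of the logistic growth-dispersal equation of Kot and Schaffer [17], with a very large growth rate.

Each orbit of Lemma 1 is repelling and so persists in a neighborhood of $(r,\epsilon,\alpha)$. We take this neighborhood small enough, depending on $p$, that the estimates on $M$ and $\mathcal E$ hold uniformly in it. Only those estimates are used below.

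### C. A Localized Defect

The multiplier $M$ is exponentially large for $|q|<K$ and exponentially small for $|q|>K$. This suggests looking for band-limited profiles on which $v-v^2$ has no component inside the band.

For $k$ near $K$, let $P$ be the projection onto $|q|<k$. Its kernel is $\sin(kx)/\pi x$.

**Lemma 2.** *There is a real even function $\psi$, with $|\psi^{(l)}(x)|\le C_l/(1+|x|)$, that has the following properties. For real $x_0$, put $\psi_0(x)=\psi(k(x-x_0))$ and $\psi_0'(x)=\psi'(k(x-x_0))$.*

*(i) $\psi_0=P\psi_0^2$, and $\mu=\sum_x\psi_0^2e^{-ik(x-x_0)}$ is positive and independent of $x_0$.*

*(ii) Let $\ell(\varphi)=\sum\psi_0\psi_0'\varphi\big/\sum\psi_0\psi_0'^2$. The operator*

$$
A\varphi=\varphi-2P(\psi_0\varphi)+\psi_0'\,\ell(\varphi)
$$

*is invertible on $\ell^\infty(\mathbb Z)$, uniformly in $x_0$ and $k$, and $\ell\circ A=\ell$.*

*Proof.* Maximize $\mathcal J(h)=\int(h*h)h\big/\|h\|_2^3$ over real even $h$ supported in $[-1,1]$. By Riesz's rearrangement inequality, a normalized maximizing sequence can be taken nonnegative and nonincreasing in $|q|$. It is then dominated by $(2|q|)^{-1/2}$. Helly's theorem gives a subsequence converging in $L^{3/2}$, where the numerator is continuous by Young's inequality. Thus a maximizer exists.

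After scaling, its Euler–Lagrange equation is $h=h*h$ on $[-1,1]$. This makes $h$ continuous and positive on $[-1,1]$, and gives $h(0)=\|h\|_2^2=\mathcal J(h)^{-2}$.

The test function $2-|q|$ has squared norm $14/3$. Its autoconvolution on $[-1,1]$ is $\frac{14}3-|q|-2q^2+\frac12|q|^3$, so the numerator of $\mathcal J$ equals $113/10$. Hence

$$
h(0)\le(14/3)^3/(113/10)^2<4/5 .
$$

Let $\mathsf H$ be convolution by $h$, compressed to $L^2[-1,1]$. It is self-adjoint, with $\mathsf Hh=h$ and $\mathsf H(qh)=\frac12qh$. From $h\le h(0)$ and $\int h^2=h(0)$ we get $\int|q|h^2\ge1/4$. Therefore

$$
\operatorname{tr}\mathsf H^2=\int(2-|q|)h^2\,dq<\frac85-\frac14<\frac32 .
$$

A second eigenfunction with eigenvalue $1/2$ would make this trace at least $3/2$. So that eigenvalue is simple.

Set $\psi(x)=\int h(q)e^{iqx}dq$. The decay bounds hold because $h$ has bounded variation. Since $3k<2\pi$, a product of two functions with spectrum in $[-k,k]$ has no alias in $[-k,k]$. This gives (i), with $\mu=2\pi h(1)/k$.

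Differentiating in $x_0$ gives $\psi_0'=2P(\psi_0\psi_0')$. It follows that $\sum\psi_0\psi_0'^2=\frac12\sum\psi_0'^2>0$ and that $\ell\circ A=\ell$.

The kernel of $\varphi\mapsto P(\psi_0\varphi)$ is bounded by $C(1+|x-x'|)^{-1}(1+|x'-x_0|)^{-1}$. This operator is consequently compact, and norm-continuous in $(x_0,k)$.

If $A\varphi=0$, then $\ell(\varphi)=0$ and $\varphi=2P(\psi_0\varphi)\in\ell^2$. The rescaled Fourier transform of $\varphi$ lies in the eigenspace of $\mathsf H$ for $1/2$. Hence $\varphi$ is a multiple of $\psi_0'$, and $\ell(\varphi)=0$ forces $\varphi=0$. The Fredholm alternative and compactness of the parameters ($x_0$ modulo 1) prove (ii). ∎

### D. Pairs of Defects in a Periodic Wave

We choose constants in the following order: a small $\kappa$, a small $\eta$ with $1/\eta$ an integer, a large multiple $B$ of $2/\eta$, and a large $p$. The ring size is any $N\ge p^2$. Constants $C,c$ are independent of these choices, and $o(1)$ refers to $p\to\infty$, uniformly in $N$. Put

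$$
R=B^2,\quad T=B^4,\quad g=\frac{4\pi(1-\eta)}R,\quad e^{-\nu T}=1-g,\quad e^\gamma=\frac{1-g/2}{1-g}.
$$

The equation $|M|=e^\nu$ has a root near $K$. Let $k$ be the multiple of $2\pi/N$ nearest to it. Taylor expansion of $\ln M$ gives real numbers $\omega_0$, $d=O(p)$, and $L\asymp p$ such that

$$
M(k+\xi/L)=\exp[\nu+i\omega_0-\xi-i\xi d/L+o(1)],\tag{7}
$$

with all derivatives, for bounded $\xi$. Changing $L$ by a factor $1+o(1)$, we make $J=N/(B^3L)$ an integer. The carrier wave and the slow coordinate that drifts with its envelope are

$$
e_n(x)=e^{i(kx+n\omega_0)},\qquad y=\frac{x-nd}{LT},
$$

and we write $D=-i\partial_y$.

The times $mT\le n<(m+1)T$ form *row* $m$. For an array indexed by rows, let $\|z\|_\gamma=\sup_{m\ge0}e^{-\gamma m}\|z_m\|$.

In row $m$ we place a weak wave,

$$
b_{mT}=\frac{\mu}{\pi L}\operatorname{Re}[e_{mT}\,a_m(y)],\qquad b_n=M^{n-mT}b_{mT}.
$$

The complex envelope $a_m$ is periodic on the ring and has spectrum in $[-1,1]$.

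At each point $y_j=j/R$ we place a *pair* of defects, one at time $mT$ and one at time $mT+1$. A defect at time $n$ has its center $x_0$ within $O(1)$ of $nd+jRL$. We parametrize the center by a phase $\phi\in[-2\pi,2\pi]$ through

$$
Q=\overline{e_n(x_0)}=e^{i\phi}.
$$

We write $Q_j$ for the earlier member of the pair and $Q_j'$ for the later one. The *window* of a defect is the set $I$ of sites with $|x-nd-jRL|\le L$ at its time $n$. Let $\Psi$ equal the corresponding profile $\psi_0$ in each window and vanish elsewhere.

Finally, fix a smooth even $\chi$, supported in $[-1,1]$ and equal to 1 on $[-\frac12,\frac12]$. Let $\check\chi$ be the convolution kernel of $\chi(D)$.

**Lemma 3.** *For all phases and all $\|a\|\le2$ there is a sequence $v=\Psi+o(1)$ that solves Eq. (6) provided that, in every row,*

$$
\operatorname{Im}\big[(a_m(y_j)+Q_j')\overline{Q_j}\big]=\rho_{mj},\qquad
\operatorname{Im}\big[(a_m(y_j)-Q_j)\overline{Q_j'}\big]=\rho'_{mj},\tag{8}
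$$

$$
(1-g)e^Da_{m+1}=a_m-\frac{2\pi}T\sum_j(Q_j+Q_j')\,\check\chi(y-y_j)+g\rho''_m .\tag{9}
$$

*The remainders $\rho,\rho',\rho''$ are functions of all the phases and of $a$. They are bounded by $C/B$ and have Lipschitz constant at most $C/B$ in both $\|\cdot\|$ and $\|\cdot\|_\gamma$. Each $\rho''_m$ has spectrum in $[-1,1]$.*

*Proof. Step 1: the Green function.* Let $\Pi$ have symbol $\chi(LT(|q|-k))$. Define kernels $G_n$ by

$$
\hat G_n=\begin{cases}(1-\Pi)M^n\,1_{|q|<k},&n\le0,\\-(1-\Pi)M^n\,1_{|q|>k},&n\ge1.\end{cases}
$$

They satisfy $\hat G_{n+1}-M\hat G_n=-\delta_{n0}M(1-\Pi)$. For $n$ in row $m$, put

$$
(\mathcal GS)_n=\sum_{l\ge0}G_{n-l}*S_l-\sum_{mT\le l<n}M^{n-l}\Pi S_l .
$$

Then Eq. (6) follows from the two equations

$$
v=b+\mathcal GS,\qquad
b_{(m+1)T}=M^Tb_{mT}-\sum_{l\in\text{row }m}M^{(m+1)T-l}\Pi S_l .\tag{10}
$$

On the support of $\hat G_n$ we have $\big||q|-k\big|\ge1/(2LT)$. Because $\nu T$ is small, $|M|^n\le\exp(-cL|n|\,\big||q|-k\big|)$ there. A derivative of $M^n$ costs a factor $CL|n|$ in this bound, and a derivative of $\Pi$ costs $CLT$.

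The $L^1$ norms of $\hat G_n$, $\hat G_n'$, and $\hat G_n'''$ are therefore at most $Ce^{-c|n|/T}$ times $(1+L|n|)^{-1}$, $1$, and $(LT)^2$, respectively. Integration by parts gives

$$
|G_n(x)|\le\frac{Ce^{-c|n|/T}}{(1+|x|+L|n|)(1+|x|/LT)^2}.\tag{11}
$$

Since $d=O(L)$, the same bound holds with $x-nd$ in place of $x$ on the right. The kernels in the second sum defining $\mathcal G$ also obey it, and are $O(1/LT)$. In particular, $\|\mathcal G\|=O(\ln L)$ for fixed $B$.

The kernel $G_0-P$ is $O(1/LT)$. Substituting $q=\pm(k+\xi/L)$ and using Eq. (7), we also find

$$
G_{\pm1}(x)=\mp\frac1{\pi L}\big[\cos(kx\pm\omega_0)+O(1/T)+o(1)\big]\quad\text{for }x=\pm d+o(L).\tag{12}
$$

The estimates in the remaining steps also hold after differentiation with respect to the phases and $a$. Indeed, the windows are fixed, $b$ is linear in $a$, and the derivatives of $\psi$ decay as $\psi$ does. The only cancellation used, $\psi_0=P\psi_0^2$, holds identically in the phase. The derivative bounds hold in $\|\cdot\|_\gamma$ as well, because $\gamma$ is much smaller than the rate $c$ in Eq. (11).

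*Step 2: the correction to $\Psi$.* Write $v=\Psi+\varphi/L$ and consider

$$
\varphi-2\mathcal G(\Psi\varphi)+\sum_I1_I\psi_I'\,\ell_I(1_I\varphi)=F+\mathcal G(L^{-1}\varphi^2+L\mathcal E),\tag{13}
$$

where $F=Lb+L(\mathcal G\Psi^2-\Psi)$. The subscript $I$ denotes the objects of Lemma 2 for the defect in window $I$. Equation (13) is the first equation of (10) whenever all $\ell_I(1_I\varphi)$ vanish.

In its own window, a defect contributes to $F$ the amount

$$
L(G_0-P)*(1_I\psi_I^2)-LP(1_{I^c}\psi_I^2)=O(1/T)+O(\ln L/L).
$$

Outside its window it contributes $O(1)$, with summable decay by Eq. (11). Thus $F$ is bounded independently of $p$ and $N$.

We have $\sum_I|\psi_I|=O(\ln L)$ over a single window. Using Eq. (11), replacing $\mathcal G(\Psi\varphi)$ by $\sum_I1_IP(1_I\psi_I\varphi)$ therefore changes the operator on the left of Eq. (13) by $O(\ln L/L)$, for fixed $B$. Likewise, $A_I-1$ differs from $1_I(A_I-1)1_I$ by $O(\ln L/L)$.

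Up to $o(1)$, the left side of Eq. (13) thus acts as $A_I$ in each window and as the identity elsewhere. By Lemma 2 it has a bounded inverse. The last term of Eq. (13) is $o(1)$ in $C^1$ on bounded sets. The contraction principle gives a bounded solution $\varphi$, with bounded derivatives in the phases and $a$.

*Step 3: the solvability conditions.* Since $\ell_I\circ A_I=\ell_I$, we have $\ell_I(1_I\varphi)=\ell_I(1_IF)+o(1)$. The weight $\psi_I\psi_I'$ is summable, so only sites within $o(L)$ of the center matter.

By Eq. (11), all other pairs together contribute $O(\ln R/R)$ to $F$ at those sites. By Eq. (12), the wave and the partner defect contribute

$$
\frac\mu\pi\operatorname{Re}[e_nZ]+O(1/T)+o(1),
$$

where $Z=a_m(y_j)+Q_j'$ for the earlier member and $Z=a_m(y_j)-Q_j$ for the later member.

Differentiating the formula for $\mu$ in $x_0$ gives $\sum\psi_0\psi_0'e^{ik(x-x_0)}=-i\mu/2$. Hence $\ell_I(\operatorname{Re}[e_nZ])$ is a fixed nonzero multiple of $\operatorname{Im}(Z\overline Q)$. The conditions $\ell_I(1_I\varphi)=0$ are therefore Eq. (8).

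*Step 4: the envelope.* Express the second equation of (10) in terms of envelopes. By Eq. (7), $M^T$ acts as $(1-g)^{-1}e^{-D}+o(1)$.

The envelope of $\Pi(1_I\psi_I^2)$ is $(2\pi/T)Q\,\check\chi(y-y_j)$, with an error whose sum over a row is $o(1)$. The terms $2\Psi\varphi/L$, $\varphi^2/L^2$, and $\mathcal E$ in $S$ contribute $O(\ln L/L)$. The later defects are propagated by $M^{T-1}$ instead of $M^T$, which changes their total contribution by $O(g/T)$. This gives Eq. (9) once $p$ is large. ∎

### E. Controlling the Phase of the Wave

For $a=1$ and zero remainders, Eq. (8) reads

$$
\sin\phi=\sin\phi'=\sin(\phi'-\phi).
$$

We use four of its solutions. The last column below is the Jacobian determinant of the left sides of Eq. (8) with respect to $(\phi,\phi')$.

| Type | $(\phi,\phi')$ | $(Q+Q')/2$ | Determinant |
|---|---|---|---|
| $0$ | $(0,0)$ | $1$ | $1$ |
| $\pi$ | $(\pi,\pi)$ | $-1$ | $1$ |
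| $\pm$ | $\pm(\pi/3,\,2\pi/3)$ | $\pm i\sqrt3/2$ | $-3/4$ |

Each solution continues smoothly to nearby $a$ and small remainders. With zero remainders, type $0$ continues as $Q=Q'=a/|a|$.

Divide each row into $J$ blocks of $B$ consecutive pairs. In each block:

- the first pair has type $0$ or $\pi$, according to an arbitrary bit;
- $\eta B$ pairs are *controls*, of type $+$ or $-$;
- all other pairs have type $0$.

Let $\mathbf t$ denote the whole array of types, and write $a=1+z$ with $\|z\|\le\eta$. The remainders have small Lipschitz constants, so a contraction solves Eq. (8) for the phases as functions of $(z,\mathbf t)$. They lie within $C\eta$ of the tabulated values.

Insert these phases in Eq. (9). We obtain

$$
\mathcal D_0z=-g\,[\,iw+\mathcal N(z,\mathbf t)\,],\tag{14}
$$

where

$$
(\mathcal D_\kappa z)_m=(1-g)e^Dz_{m+1}-z_m+ig(1+\kappa)\chi(D)\operatorname{Im}z_m,
$$

$$
w_m=\frac1{(1-\eta)R}\sum_{\text{controls}}\pm\frac{\sqrt3}2\,\check\chi(y-y_j).
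$$

For large $B$ the remainder satisfies

$$
\|\mathcal N\|\le C\eta^2,\qquad
\|\mathcal N(z,\mathbf t)-\mathcal N(z',\mathbf t)\|_\gamma\le C\eta\|z-z'\|_\gamma .\tag{15}
$$

To check this, note that $a/|a|=1+i\operatorname{Im}z+O(|z|^2)$. A block has length $1/B$ in $y$, and $\|\partial_yz_m\|\le\|z_m\|$ by Bernstein's inequality. The sum over the type-$0$ pairs is therefore a Riemann sum for $g\,\chi(D)(a/|a|)$, with error $O(g/B)$. The controls make up a fraction $\eta$ of the pairs and respond to $z$ with bounded derivative. The bit pairs and the remainders of Lemma 3 contribute $O(1/B)$ to $\mathcal N$.

If $\mathbf t$ and $\mathbf t'$ agree in all rows before row $l$, then also

$$
\|\mathcal N(z,\mathbf t)-\mathcal N(z,\mathbf t')\|_\gamma\le C\eta^2e^{-\gamma l}.\tag{16}
$$

In rows $m\ge l$ this follows from Eq. (15). In earlier rows the two sets of phases differ only through the remainders in Eq. (8). The weighted distance between the full phase arrays is thus at most $Ce^{-\gamma l}$, and its effect on the earlier rows is smaller by a factor $C/B$.

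The operator $\mathcal D_0$ annihilates imaginary constants, which correspond to translations of the wave. For $\kappa>0$ this neutral mode is damped.

**Lemma 4.** *Let $0<\kappa\le1$, and let $g$ be small in terms of $\kappa$. There is an operator $\Gamma$ on sequences of envelopes with $\mathcal D_\kappa\Gamma=g$ and*

$$
\|\Gamma\|\le C_\kappa,\qquad\|\Gamma\|_\gamma\le C .
$$

*Both bounds are independent of $g$ and $N$, and the second is independent of $\kappa$.*

*Proof.* Extend sources by zero to $m<0$. On the pair $(z,\bar z)$, the operator $\mathcal D_\kappa$ has the symbol

$$
\begin{pmatrix}\zeta e^{\xi}-1+\beta&-\beta\\-\beta&\zeta e^{-\xi}-1+\beta\end{pmatrix},\qquad
\beta=\tfrac12g(1+\kappa)\chi(\xi),\quad\zeta=(1-\theta g)e^{i\omega}.
$$

Here $\theta=1$ corresponds to the unweighted norm and $\theta=1/2$ to the weighted one.

Let $\varrho=g+|\omega|+|\xi|$, with $|\omega|\le\pi$ and $|\xi|\le2$. For small $\varrho$ the real part of the determinant is

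$$
-\omega^2-\xi^2-\theta(1+\kappa-\theta)g^2+O(\varrho^3).
$$

At $g=0$ the determinant is $(e^{i\omega+\xi}-1)(e^{i\omega-\xi}-1)$, which vanishes only at the origin. Its modulus is therefore at least $c_\kappa\varrho^2$ for $1/2\le\theta\le1$. At $\theta=1/2$ the constant can be taken independent of $\kappa$.

The matrix entries are $O(\varrho)$ and have bounded derivatives. So the derivatives of order $l$ of the inverse are $O(\varrho^{-1-l})$.

Multiply the inverse by $g$ and by a smooth even cutoff in $\xi$ that equals 1 on $[-1,1]$. Decompose it dyadically in $\varrho$. Integration by parts shows that the piece at scale $\varrho$ has a kernel with $L^1$ norm $O(g/\varrho)$. These bounds are summable over dyadic $\varrho\ge g$.

The determinant has no zero between the two circles in $\zeta$. By Cauchy's theorem, both circles define the same operator $\Gamma$. ∎

We now make the discrete controls imitate the damping term of $\mathcal D_\kappa$. This needs care because $\Gamma$ acts both forward and backward in time, so a later choice changes the earlier envelope.

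**Lemma 5.** *For every array of bits, the controls can be chosen so that Eq. (14) has a solution with $\|z\|\le\eta/2$.*

*Proof.* Extend $\mathcal N$ to all $z$ by retracting each $z_m$ radially onto the ball of radius $\eta$. Equations (15) and (16) remain valid.

Suppose that the controls have been chosen in all rows before row $m$. Complete them to an array $\mathbf t^{(m)}$ by using equally many signs $+$ and $-$ in every later block. Define $z^{(m)}$ by

$$
z=-\Gamma\Big[\mathcal N(z,\mathbf t^{(m)})+i\,1_{[0,m)}\big(w-\kappa\chi(D)\operatorname{Im}z\big)\Big].\tag{17}
$$

The right side has Lipschitz constant $C(\eta+\kappa)\le1/2$ in $\|\cdot\|_\gamma$. Thus $z^{(m)}$ exists and is unique. Our induction hypothesis is

$$
\|w_l-\kappa\chi(D)\operatorname{Im}z_l^{(l)}\|\le\eta^2\qquad\text{for all }l<m.\tag{18}
$$

Let $\Delta=\max_{l<m}\|z_l^{(m)}-z_l^{(l)}\|$, with $\Delta=0$ if $m=0$. For $l<m$, the sequence $z^{(m)}$ satisfies the equation for $z^{(l)}$ with an additional source. By Eqs. (16) and (18), that source has weighted norm at most $C(\eta^2+\kappa\Delta)e^{-\gamma l}$. Hence

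$$
\|z^{(m)}-z^{(l)}\|_\gamma\le C(\eta^2+\kappa\Delta)e^{-\gamma l}.\tag{19}
$$

Evaluating in row $l$ and maximizing over $l$ gives $\Delta\le C(\eta^2+\kappa\Delta)$. Since $\kappa$ is small, $\Delta\le C\eta^2$.

The whole bracket in Eq. (17) is then bounded by $C\eta^2$. The unweighted estimate of Lemma 4 gives

$$
\|z^{(m)}\|\le CC_\kappa\eta^2\le\eta/2,
$$

because $\eta$ was chosen after $\kappa$.

In each block of row $m$, choose the numbers $n_\pm$ of controls of each sign so that

$$
\frac{\sqrt3\,(n_+-n_-)}{2(1-\eta)B}
$$

is within $C/B$ of the value of $\kappa\operatorname{Im}z_m^{(m)}$ at the center of the block. This is possible because that value has modulus at most $\eta/2$. A Riemann sum gives $w_m=\kappa\chi(D)\operatorname{Im}z_m^{(m)}+O(1/B)$. For large $B$, this extends Eq. (18) to $l=m$.

By Eq. (19), $z^{(m)}$ converges in $\|\cdot\|_\gamma$. The limit satisfies $\|z\|\le\eta/2$, so the retraction is inactive. Apply $\mathcal D_\kappa$ to the limit of Eq. (17). The terms proportional to $\kappa$ cancel, leaving Eq. (14). ∎

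### F. Entropy, Lyapunov Exponents, and Dimension

Lemmas 3 and 5 give an orbit of Eq. (1) for every choice of $J$ bits per row. These orbits are uniformly bounded, so they lie in a compact forward-invariant set.

Changing one bit shifts the argument of one defect profile by $\pi+O(\eta)$. The function $\psi(\cdot)-\psi(\cdot+\pi)$ is nonzero, square integrable, and band-limited to $[-1,1]$. Since $k<\pi$, it cannot vanish on any grid of spacing $k$. By compactness, its supremum on every such grid is at least some $c>0$.

For small $\eta$, two orbits whose bits differ in one of the first $m$ rows therefore separate by at least $c|\bar u_0|$ before time $mTp$. This gives $2^{Jm}$ separated orbits, and the topological entropy of the compact set satisfies

$$
h_{\rm top}\ge\frac{J\ln2}{Tp}=\frac{\ln 2}{B^7Lp}\,N\qquad(N\ge p^2).
$$

Here $B$ and $p$ are fixed and $L\le Cp$, so the bound is linear in $N$.

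The variational principle provides an ergodic measure with at least half of this entropy. By Ruelle's inequality [18], the entropy is at most the sum of the positive Lyapunov exponents. Each exponent is bounded above independently of $N$, because the Jacobian of Eq. (1) has bounded row sums. The number of positive exponents is thus at least a fixed multiple of $N$, and $D_\lambda$ is at least that number. This proves the Theorem. ∎

## IV. Conclusion

We have proved that quadratic maps on a ring support extensive chaos under strong diffusion and nonlinear convection. The numerical evidence of Ref. [3] concerns finitely many ring sizes at one map parameter. The present result holds for all large rings and, over a wide range of couplings, for almost every chaotic parameter. For generic parameters in $\mathcal C$ it covers the whole region (2). It also bounds the entropy, which a large Kaplan–Yorke dimension alone does not do.

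Three limitations remain. First, the invariant measures constructed here need not describe randomly chosen initial conditions, and our constant $c$ is far smaller than the measured dimension density. Second, we have not proved (H) at the exact value $r=2.8$, although Corollary (c) gives an unconditional interval within $0.002$ of it. Third, the observed increase of $D_\lambda$ with $\alpha$ is not proved. The unstable bandwidth $K$ does increase with $|\alpha|$, as the formula for $|\Lambda|^2$ shows, and this is consistent with that trend.
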